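\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Can}{\mathcal{C}}

\begin{document}
\pagestyle{plain}
\title{Conjugacy, rotation numbers, and centralizers in the golden ratio Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 20F10, 37E05. Secondary: 20E45, 37E10, 37E45}

\keywords{Thompson, piecewise linear, conjugacy, rotation number, renormalization, affine interval exchange}


\begin{abstract}
We solve the conjugacy problem in the analogues of Thompson's groups $T$ and $V$ whose slopes are powers of a quadratic unit. We also show that the rotation numbers of the golden ratio group $T_\tau$ are exactly the rational numbers and the quadratic irrationals. The main step is a version of Lagrange's periodicity theorem for affine interval exchanges.
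\end{abstract}

\maketitle

\section{Introduction}

This paper carries the dynamical approach to conjugacy in Thompson's groups over to groups whose elements need not have periodic points.

Fix a real quadratic unit $\lambda>1$ and put $A=\Z[\lambda]$. Throughout, an \emph{affine} map is one of the form $x\mapsto\lambda^kx+b$ with $k\in\Z$ and $b\in A$, and an \emph{interval} is a set $[a,b)$ with $a<b$ in $A$. The group $V_\lambda$ consists of the bijections of $[0,1)$ that are affine on each member of a finite partition into intervals. A point near which such a bijection is not affine is a \emph{node}. The subgroup $T_\lambda$ consists of the elements that are homeomorphisms of $\R/\Z$. When $\lambda$ is the golden ratio these groups are written $V_\tau$ and $T_\tau$, where $\tau=\lambda^{-1}$. They were studied by Burillo, Nucinkis and Reeves \cite{BNR}, following Cleary \cite{Cl}.

\begin{theorem}\label{T: main}
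The conjugacy problem is solvable in $T_\lambda$ and in $V_\lambda$.
\end{theorem}

The conjugacy problem was solved in $V$ by Higman \cite{Hi}, in $F$ by Guba and Sapir \cite{GuSa}, and in $F$, $T$ and $V$ together by Belk and Matucci \cite{BeMa}. Brin and Squier \cite{BrSq} found dynamical invariants for piecewise linear homeomorphisms of an interval, and Gill and Short \cite{GiSh} completed them to a full set of invariants for $F$. Kassabov and Matucci \cite{KaMa} treat more general slopes on the interval. In all of these groups the dynamics of an element is governed by its periodic points. For example, Ghys and Sergiescu \cite{GhSe} proved that every element of $T$ has rational rotation number. By contrast, $T_\lambda$ contains irrational rotations. The next theorem takes the place of the result of Ghys and Sergiescu.

\begin{theorem}\label{T: rot}
\textup{(i)} Let $f$ be a piecewise linear homeomorphism of $\R/\Z$ whose slopes are powers of $\lambda$, and suppose that $f(0)$ and the points where the slope changes lie in $\Q(\lambda)$. Then the rotation number of $f$ has degree at most two over $\Q$.

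\textup{(ii)} Every real number of degree at most two is, modulo $1$, the rotation number of an element of $T_\tau$.
\end{theorem}

Thus $T_\tau$, although it is defined over $\Q(\sqrt5)$, realises the irrationals of every real quadratic field and no others. Belk, Hyde and Moore \cite{BHM} found a homeomorphism with slopes powers of $2/3$ and rotation number $\sqrt2-1$, and they conjectured statement (i) for rational $\lambda$. We do not settle that conjecture: our argument needs $\lambda$ to be a quadratic unit.

Let $\overline{T}_\tau$ be the group of all lifts of elements of $T_\tau$ to $\R$. Fournier-Facio and Lodha \cite{FFL} showed that this group is finitely presented and that its stable commutator length is half the absolute value of the rotation number. In this way they obtained irrational values in $\Q(\sqrt5)$. Theorem~\ref{T: rot} gives the whole spectrum.

\begin{corollary}
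The values of stable commutator length on $\overline{T}_\tau$ are exactly the non-negative real numbers of degree at most two.
\end{corollary}

Theorems~\ref{T: main} and \ref{T: rot}(i) will be deduced from a proposition about first return maps. To state it, form a Cantor set $\Can$ from $[0,1]$ by replacing each $a\in A\cap(0,1)$ with two points $a^-<a^+$, and write $0^+$ and $1^-$ for the ends. We identify $[a,b)$ with $[a^+,b^-]$, so that the clopen sets are the finite unions of intervals. Then $V_\lambda$ acts on $\Can$ by homeomorphisms. A \emph{minimal set} of $f$ is a non-empty closed invariant set that contains no smaller one.

\begin{proposition}\label{P: main}
Let $X\subseteq\Can$ be an infinite minimal set of $f\in V_\lambda$.

\textup{(i)} The set $X$ is open.

\textup{(ii)} Let $p^+\in X$. For $n$ so large that $H_n=[p,p+\lambda^{-n})$ lies in $X$, let $R_n$ and $r_n$ be the first return map and the first return time of $f$ on $H_n$, transported to $[0,1)$ by $x\mapsto\lambda^n(x-p)$. Then the sequence $R_n$ is eventually periodic, the functions $r_n$ span a finite-dimensional space, and $\min r_n\to\infty$.
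\end{proposition}

When all slopes are $1$, the periodicity is essentially the theorem of Boshernitzan and Carroll \cite{BoCa}, and we borrow their idea of bounding Galois conjugates. Calegari \cite{Ca} used a related estimate on denominators for integer slopes. For general affine interval exchanges even part (i) is false, as the examples of Levitt \cite{Le} and of Camelier and Gutierrez \cite{CaGu} show. What saves us is that a map which expands lengths by $\lambda^k$ contracts their conjugates by exactly the same factor. For Theorem~\ref{T: rot}(ii) we use a theorem of Minakawa on Anosov flows, proved in \cite{DeSh}.

In \S\ref{S: weight} we define the weight of an interval, and in \S\ref{S: proof} we use it to prove Proposition~\ref{P: main}. In \S\ref{S: calc} we calculate a decomposition of an element into components. Theorems~\ref{T: main} and \ref{T: rot} are proved in \S\ref{S: conj} and \S\ref{S: rot}, and \S\ref{S: rc} deals with roots and centralizers.

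\section{The definition of the weight}\label{S: weight}

Write $\bar x$ for the Galois conjugate of $x$. Then $|\bar\lambda|=\lambda^{-1}$, and $|x\bar x|\geq1$ for non-zero $x\in A$. Distances in $\Can$, and the measure $|E|$ of a subset, are those of the underlying real points. For $I=[a,b)$ we put $I^\circ=(a,b)$, and we define the \emph{weight} of $I$ to be
\[
w(I)=|I|\max(|\bar a|,|\bar b|).
\]
Since $|I|\,|\bar b-\bar a|\geq1$, every weight is at least $\frac12$.

Let $\sigma_I$ be the affine map with $\sigma_I(a)=0$ and $\lambda^{-1}<\sigma_I(b)\leq1$. If $w(I)\leq M$, and $x\in A\cap[a,b]$ satisfies $|I||\bar x|\leq M$, then
\begin{equation}\label{E: finite}
\sigma_I(x)\in\{y\in A: 0\leq y\leq1,\ |\bar y|\leq2\lambda M\}.
\end{equation}
The set on the right is finite, because $y\mapsto(y,\bar y)$ embeds $A$ as a lattice in $\R^2$.

\begin{lemma}\label{L: cluster}
Given $m,W\geq1$ there is $c\in(0,\frac12)$ with the following property. Let $I_1,\dots,I_k$ be disjoint subintervals of an interval $J$, where $k\leq m$, and suppose that all these intervals, including $J$, have weight at most $W$. If $|J\setminus\bigcup I_i|<c|J|$, then the $I_i$ cover $J$ and each has length at least $c|J|$.
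\end{lemma}

\begin{proof}
Put $\epsilon=1/(4Wm)$ and $c=\epsilon^{m+1}$. Number the intervals so that their lengths satisfy $\ell_1\geq\dots\geq\ell_k$, and put $\ell_0=|J|$.

Suppose that $\ell_i\geq\epsilon^i|J|$ and that $I_1,\dots,I_i$ do not cover $J$. A maximal interval in the uncovered part has its end-points among those of $J,I_1,\dots,I_i$. Its length $\delta$ therefore satisfies $|\bar\delta|\leq2W/\ell_i$, and so $\delta\geq\ell_i/(2W)$. On the other hand $c|J|\leq\epsilon\ell_i\leq\ell_i/(4W)$. Hence the remaining intervals have total length more than $\ell_i/(4W)$. This shows that $i<k$ and $\ell_{i+1}\geq\epsilon\ell_i$. Both conclusions follow by induction on $i$.
\end{proof}

\subsection{Towers}
Fix $f\in V_\lambda$ and a finite set $S\subset A\cap[0,1]$ that contains $0$, $1$ and the nodes of $f$. Choose $B\geq1$ such that $|\bar s|\leq B$ for $s\in S$, and $|\bar b|\leq B$ for each branch $x\mapsto\lambda^kx+b$ of $f$.

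A \emph{tower} of \emph{height} $r$ is a sequence of intervals $I_0,\dots,I_r$ with $I_{i+1}=f(I_i)$, such that the \emph{floors} $I_i$, $i<r$, are disjoint and have no point of $S$ in their interiors. We allow $r=\infty$. The \emph{mass} of the tower is $\mu=\sum_{i\leq r}|I_i|$, so $\mu\leq2$.

\begin{lemma}\label{L: tower}
Let $x_0\in A$ lie in the closure of the first floor of a tower, and let $x_i$ be its image under the affine map from $I_0$ onto $I_i$. Then
\[
\bigl|\,|I_i||\bar x_i|-|I_0||\bar x_0|\,\bigr|\leq B(|I_1|+\dots+|I_i|)\leq B.
\]
\end{lemma}

\begin{proof}
If $x_{j+1}=\lambda^kx_j+b$ then $|I_{j+1}|=\lambda^k|I_j|$, while $|\bar x_{j+1}|$ differs from $\lambda^{-k}|\bar x_j|$ by at most $B$. Thus $|I_{j+1}||\bar x_{j+1}|$ differs from $|I_j||\bar x_j|$ by at most $B|I_{j+1}|$. Now sum over $j$, noting that $I_1,\dots,I_i$ are disjoint.
\end{proof}

\subsection{Admissible intervals}
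Given an interval $J$, say that $x\in[0,1]$ is \emph{$J$-singular} if there is $k\geq0$ such that $f^k(x)\in S$ and $f^i(x)\notin J^\circ$ for $0<i\leq k$. Call $J$ \emph{admissible} if both its end-points are $J$-singular. For example, $[0,1)$ is admissible.

A $J$-singular point of $J^\circ$ is the first point in $J^\circ$ of one of the sequences $s,f^{-1}(s),f^{-2}(s),\dots$ with $s\in S\setminus\{1\}$. These points therefore cut $J$ into at most $\#S$ intervals, which we call the \emph{pieces} of $J$. The pieces of an admissible interval are admissible.

\begin{lemma}\label{L: piece}
Let $I$ be a piece of an admissible interval $J$. There is a tower $I=I_0,\dots,I_r$ such that $I_i\cap J=\emptyset$ for $0<i<r$, and $I_r\subseteq J$ if $r$ is finite. If $\mu$ is its mass then
\begin{equation}\label{E: weight}
w(I)\leq2B\mu+\frac{|I_r|}{|J|}\,w(J),
\end{equation}
where the last term is omitted if $r=\infty$.
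\end{lemma}

\begin{proof}
No point of $S$ lies in $I^\circ$, so $I_0,I_1$ is a tower. Suppose that $I_0,\dots,I_k$ is a tower and that $I_i\cap J=\emptyset$ for $0<i<k$. If $I_k^\circ$ contained an end-point of $J$, then its preimage in $I^\circ$ would be $J$-singular. So $I_k$ is either contained in $J$, in which case we stop, or disjoint from $J$. In the second case $I_k^\circ$ misses $S$ for the same reason, and $I_i\cap I_k=f^i(I\cap I_{k-i})$ is empty for $i<k$. The tower can then be extended.

Let $x$ be an end-point of $I$, and let $k$ be least such that $f^k(x)\in S$. In the notation of Lemma~\ref{L: tower} we have $x_i=f^i(x)$ for $i\leq\min(k,r)$. If $k\leq r$, that lemma gives $|I||\bar x|\leq B\mu+B|I_k|\leq2B\mu$. If $k>r$ then $x_r\notin J^\circ$, so $x_r$ is an end-point of $J$, and the lemma gives $|I||\bar x|\leq B\mu+|I_r|w(J)/|J|$.
\end{proof}

When $r$ is finite we call $I_r$ the \emph{return image} of $I$. Distinct pieces have disjoint return images. By \eqref{E: weight} and Lemma~\ref{L: tower},
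\begin{equation}\label{E: crude}
w(I)\leq w(J)+4B,\qquad w(I_r)\leq w(J)+5B.
\end{equation}

\section{Proof of Proposition~\ref{P: main}}\label{S: proof}

Let $c$ be the constant of Lemma~\ref{L: cluster} for $m=\#S$ and $W=20B$. Recall that if an open set meets the minimal set $X$, then every orbit in $X$ visits it with uniformly bounded gaps.

\begin{proof}[Proof of Proposition~\ref{P: main}\textup{(i)}]
Let $J$ be an admissible interval that meets $X$. Every piece that meets $X$ has a tower of finite height. There are at least two such pieces. Otherwise the first return map would be an order-preserving bijection of the compact set $X\cap J$, and the least point of this set would be periodic. So one of these pieces has a return image of length at most $|J|/2$. If $w(J)\leq8B$, then \eqref{E: weight} shows that this piece also has weight at most $8B$.

Starting with $J_0=[0,1)$ and always choosing such a piece, we obtain admissible intervals $J_0\supset J_1\supset\cdots$ that meet $X$ and have weight at most $8B$. By Lemma~\ref{L: cluster}, $|J_{n+1}|\leq(1-c)|J_n|$. Thus $\bigcap J_n$ is a single point or a pair $\{a^-,a^+\}$. The least return time to $J_n$ of a point of $X\cap J_n$ tends to infinity. For otherwise, by compactness, there would be $y\in X$ and $r\geq1$ with $y$ and $f^r(y)$ in $\bigcap J_n$. As $f$ preserves the signs $\pm$, the point $y$ would be periodic.

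Consider the towers over the pieces of $J_n$ that meet $X$. Their floors are disjoint, each floor meets $X$, and their union $U_n$ contains $X$. We claim that the greatest length of a floor tends to $0$.

Let $I$ be one of these pieces. At least four pieces of pieces of $I$ meet $X$. By \eqref{E: crude} and Lemma~\ref{L: cluster}, each has length at least $c^2|I|$. So some point of $X\cap I$ is at distance at least $c^2|I|$ from both ends of $I$. Consequently every floor $E$ over $I$ contains a point $y\in X$ at distance at least $c^2|E|$ from both ends of $E$. Now, given $\epsilon>0$, there is $N$ such that every point of $X$ comes back to within distance less than $\epsilon$ of itself in at most $N$ steps. If $c^2|E|\geq\epsilon$ then $y$ returns to $E$ in at most $N$ steps, and so the tower has height at most $N$. This is impossible for large $n$, and the claim follows. Since $X$ is closed, we deduce that $|U_n|\to|X|$.

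By \eqref{E: weight},
\[
\tfrac12\leq w(J_{n+1})\leq2B(|U_n|+|J_n|)+\tfrac12w(J_n).
\]
If $|X|=0$ then the second inequality forces $w(J_n)\to0$, contrary to the first. Hence $|X|>0$ and $|X|/|U_n|\to1$. The set $X$ has the same density in all the floors of a tower. We can therefore choose a piece $K_n$ of $J_n$ such that
\begin{equation}\label{E: density}
|X\cap K_n|/|K_n|\to1.
\end{equation}

Take $n$ so large that this density exceeds $1-c$. The pieces of $K_n$ that meet $X$ cover $X\cap K_n$, and so do their return images. We have $w(K_n)\leq12B$, so by \eqref{E: crude} we may apply Lemma~\ref{L: cluster} to both families. Each family covers $K_n$, and all its members have length at least $c|K_n|$. Their end-points $x$ thus satisfy $|K_n||\bar x|\leq W/c$. By \eqref{E: finite} we can pass to a subsequence along which the first return map to $K_n$, transported by $\sigma_{K_n}$, is one and the same map $\Phi$, with one and the same set of pieces.

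The set $\sigma_{K_n}(X\cap K_n)$ is a minimal set of $\Phi$ that occupies more than half of its domain. There is only one such set, so the density in \eqref{E: density} is constant along the subsequence. It must equal $1$. As $X$ is closed, $K_n\subseteq X$, and so $X=\bigcup_if^i(K_n)$ is open.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P: main}\textup{(ii)}]
Let $K_j$ run through the subsequence just found. The point $p^+$ lies in a floor $f^i(I)$ over some piece $I$ of $K_j$. Write $p=f^i(p_j)$. Lemma~\ref{L: tower} gives $|I||\bar p_j|\leq B+|\bar p|$, and $|I|\geq c|K_j|$. By \eqref{E: finite} we may pass to a further subsequence along which $u=\sigma_{K_j}(p_j)$ is constant.

Choose $e$ so that $[u,u+\lambda^{-e})$ lies in a single piece of $\Phi$. The map $f^i\sigma_{K_j}^{-1}$ carries this interval affinely onto $H_{n(j)}$, for some integer $n(j)$. Since $f^i$ commutes with $f$, it respects first return maps and first return times. Hence $R_{n(j)}$ is the rescaled first return map of $\Phi$ to $[u,u+\lambda^{-e})$, which does not depend on $j$.

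The return time to $K_j$ is constant on each piece. So the value of $r_{n(j)}$ at a point depends only on the sequence of pieces through which $\Phi$ takes the corresponding point before it returns. There are finitely many such sequences, and therefore the functions $r_{n(j)}$ lie in a finite-dimensional space. The return times to $K_j$ tend to infinity, so $\min r_{n(j)}\to\infty$ and $n(j)\to\infty$. Since $\min r_n$ is non-decreasing, it too tends to infinity.

For $d\geq1$, the map $R_{n+d}$ is the rescaled first return map of $R_n$ to $[0,\lambda^{-d})$. In particular $R_{n+1}$ is determined by $R_n$, and so the sequence is eventually periodic. Moreover $r_{n+d}=Lr_n$, where $L$ is the linear operator
\begin{equation}\label{E: L}
(Lv)(x)=\sum_{0\leq i<t(x)}v\bigl(R_n^i(\lambda^{-d}x)\bigr)
\end{equation}
and $t(x)$ is the first return time of $\lambda^{-d}x$ to $[0,\lambda^{-d})$ under $R_n$. This operator depends only on $R_n$ and $d$.

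Now let $d$ be the period. Choose $a$ in the periodic range such that infinitely many $n(j)$ are congruent to $a$ modulo $d$. The functions $r_{a+id}=L^ir_a$ are then linearly dependent. One of them is thus a combination of its predecessors, and so they span a finite-dimensional space. The other $r_n$ with $n\geq a$ are images of these under $d-1$ fixed linear operators.
\end{proof}

\section{Calculating the components}\label{S: calc}

Suppose that $z\in\Can$ has period $q$ under $f$. Its orbit is \emph{attracting} if the slope of $f^q$ at $z$ is less than $1$, and \emph{repelling} if the slope is greater than $1$. If the slope is $1$ then $f^q$ is the identity near $z$. The \emph{basin} of an attracting orbit consists of the points whose forward orbits converge to it. It is open and invariant. A \emph{trap} for the orbit is a set $f^{-qn}(U)$, where $n\geq0$ and $U$ is a union of intervals, one containing each point of the orbit, on each of which $f^q$ is affine. The basin is an increasing union of traps. For repelling orbits we make the same definitions with $f^{-1}$ in place of $f$.

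The next lemma is modelled on Brin's description \cite{Br} of the elements of $V$, in which the sets $X_i$ do not occur.

\begin{lemma}\label{L: decomp}
For $f\in V_\lambda$ there is a partition of $\Can$ into invariant clopen sets $P,Z,X_1,\dots,X_t$, where $P$ and $Z$ may be empty, such that
\begin{itemize}
\item $f$ has finite order on $P$;
\item $Z$ is a finite union of basins, and each non-periodic point of $Z$ lies in both an attracting basin and a repelling basin;
\item each $X_i$ is an infinite minimal set.
\end{itemize}
This partition, and traps that cover $Z$, can be computed from $f$.
\end{lemma}

\begin{proof}
Every orbit closure contains a minimal set. By Proposition~\ref{P: main}(i), it follows that $\Can$ is covered by invariant open sets of three kinds: interiors of fixed sets of powers of $f$, basins, and infinite minimal sets. Sets of different kinds are disjoint. Compactness now gives the partition.

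The forward orbit of $y\in Z$ accumulates on a periodic orbit in $Z$. If that orbit is repelling, then arbitrarily late iterates of $y$ lie in a fixed trap. Backward iteration shrinks the trap to the orbit, so $y$ is periodic. Thus a non-periodic point of $Z$ lies in an attracting basin, and similarly in a repelling one.

To compute the partition we search for a partition into invariant clopen sets, together with finite evidence that each set has the required type. For $P$ this is an $n\geq1$ with $f^n|_P=1$. For $Z$ it is a finite cover by traps. For a minimal set $X$ it is a point $p$ and integers $n$ and $d\geq1$ such that $H_n\subseteq X$, finitely many iterates of $H_{n+d}$ cover $X$, and $R_n=R_{n+d}$. Such evidence can be checked, and it exists by Proposition~\ref{P: main}(ii).

It remains to see that the last kind of evidence does imply minimality. Every orbit of $R_n$ meets $[0,\lambda^{-d})$. By induction, every orbit of $f$ in $X$ meets $H_{n+id}$ for all $i\geq0$, and so has $p^+$ in its closure. Hence $X$ contains only one minimal set. A non-empty invariant clopen subset of $P$ or $Z$ contains at least two periodic orbits, so $X$ is one of the $X_i$.
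\end{proof}

In particular, we can decide whether an element of $V_\lambda$ has finite order, and whether an element of $T_\lambda$ has rational rotation number.

Let $E_1,\dots,E_k$ be traps that cover $Z$, one for each periodic orbit in $Z$. Join distinct indices $i$ and $j$ by an edge if $E_i$ meets $E_j\cup f(E_j)$. The unions of the $E_i$ over the connected components of this graph partition $Z$ into invariant clopen sets. We call these the \emph{hyperbolic components} of $f$. An invariant clopen set that meets a basin contains the whole basin. So the hyperbolic components are the smallest non-empty invariant clopen subsets of $Z$, and they do not depend on our choices. They play the part of the bump chains of \cite{GiSh}. We call the sets $X_i$ the \emph{minimal components} of $f$.

\section{Proof of Theorem~\ref{T: main}}\label{S: conj}

Let $f,g\in V_\lambda$. Objects that belong to $g$ are marked with a prime. If $X$ and $X'$ are clopen sets, invariant under $f$ and $g$ respectively, then a \emph{conjugator} from $X$ to $X'$ is a piecewise affine bijection $h:X\to X'$ with $hf=gh$. We treat the three kinds of set in turn.

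\subsection{The periodic part}
Bieri and Strebel \cite[Theorem A4.1]{BiSt} show that there is an increasing piecewise affine bijection between two intervals if and only if their lengths are congruent modulo $(\lambda-1)A$. Call two clopen sets \emph{equivalent} if both are empty, or if both are non-empty and their measures are congruent in this sense. Affine maps preserve the congruence class of a length, and a non-empty clopen set can be translated piecewise onto an interval. So two clopen sets are equivalent exactly when there is a piecewise affine bijection between them.

The points of $P$ of exact period $q$ form a clopen set, on which $f$ has a computable clopen fundamental domain $D_q$. Any two such domains are equivalent, by means of powers of $f$. A piecewise affine bijection $D_q\to D_q'$ extends equivariantly. Hence there is a conjugator from $P$ to $P'$ if and only if $D_q$ is equivalent to $D'_q$ for every $q$.

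\subsection{Hyperbolic components}

\begin{lemma}\label{L: hyp}
The conjugators between hyperbolic components $X$ and $X'$ form finitely many cosets $\langle g\rangle h$, and representatives can be computed.
\end{lemma}

\begin{proof}
Choose a point $z_i$ on each periodic orbit in $X$. Suppose that $z_i$ has period $q$ and that $f^q$ has slope $\lambda^e$ there, so $e\neq0$. Near $z_i$, a conjugator is an affine map which takes $z_i$ to a periodic point in $X'$ with the same period and slope. After composing with a power of $g^q$ we may suppose that this affine map has slope $\lambda^k$ with $0\leq k<|e|$. We can list the finitely many affine maps of this kind. Each conjugates $f^q$ to $g^q$ near $z_i$, and so extends uniquely to a locally affine conjugacy $\phi_i$ between two basins. Its restriction to any trap can be computed.

Thus every conjugator equals $g^{k_i}\phi_i$ on the $i$th basin, for one of finitely many families $(\phi_i)$ and some integers $k_i$. Fix the family. For each edge $ij$ of the graph in \S\ref{S: calc} we can find a point $x$ that lies in both basins. This point is not periodic, and we must have
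\[
g^{k_i-k_j}(\phi_i(x))=\phi_j(x).
\]
At most one value of $k_i-k_j$ satisfies this equation. We can find it or rule it out: iterate $\phi_i(x)$ forwards and backwards until, in each direction, its orbit is confined to small neighbourhoods of a periodic orbit that avoid $\phi_j(x)$. The graph is connected, so each family gives at most one candidate up to a power of $g$. We test each candidate.
\end{proof}

\subsection{Minimal components}
Let $X$ and $X'$ be minimal components. Enlarge $S$ and $S'$ to include the end-points of the maximal intervals of $X$ and $X'$. The regluing in the next proof follows the method used by Novak \cite{No} for interval exchanges; compare also \cite{Li} for circle homeomorphisms.

\begin{lemma}\label{L: normalise}
If there is a conjugator from $X$ to $X'$, then there is one that takes $p^+$ to $(p')^+$ for some $p\in S$ and $p'\in S'$.
\end{lemma}

\begin{proof}
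For $a^+\in X$ write $f^n(a^+)=a_n^+$. Only finitely many of the $a_n$ lie in $S$. Call the orbit \emph{regular} if, for all large $n$, the map $f^{2n}$ is affine on a two-sided neighbourhood of $a_{-n}$. An irregular orbit contains a point $p^+$ with $p\in S$. A conjugator is affine near $a_n$ when $|n|$ is large, so it takes irregular orbits to irregular orbits. If there is an irregular orbit, we need only compose the conjugator with a power of $g$.

Suppose then that all these orbits are regular. It suffices to show that the conjugators from $f|_X$ to itself act transitively on the points $a^+$ of $X$.

Define the \emph{partner} of $a^+$ to be $f^{-n}(a_n^-)$, which is independent of $n$ for large $n$. The partner map is injective and commutes with $f$. Call $a^+$ \emph{exceptional} if $a_i,a_j\in S$ for some $i<0\leq j$. There are finitely many exceptional points. If $a^+$ is not exceptional, then $a$ is interior to $X$ and $f^n$ is affine near $a$ for large $n$, so the partner of $a^+$ is $a^-$. This is clear if no $a_j$ with $j\geq0$ lies in $S$. If no $a_i$ with $i<0$ lies in $S$, it holds because both $f^n$ and $f^{2n}$ are affine near $a_{-n}$.

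Cut $X$ into intervals whose left end-points are the exceptional points. By injectivity, the partner map matches their left end-points bijectively with their right end-points. Glue the corresponding closed real intervals according to this matching. The result is a finite union of circles. At a glued point $a$, use $f^n$ as a chart, with $n$ large; elsewhere use the given coordinate. The transition maps are affine, and $f$ induces a homeomorphism that is affine in these charts.

By minimality $f$ permutes the circles cyclically. Let $f^e$ be its first return to one of them. Continuing a chart identifies the universal cover of this circle with a connected open subset of $\R$. The deck group is generated by an affine map $\gamma$, and $f^e$ lifts to an affine map $\delta$ that commutes with $\gamma$. No non-zero power of $\delta$ is a power of $\gamma$, since $f$ has no periodic point in $X$. If $\gamma$ were not a translation, then $\gamma$ and $\delta$ would lie in the cyclic group of affine maps fixing some point, which is a contradiction. So $\gamma$ and $\delta$ are translations, and the universal cover is $\R$.

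Translations by elements of $A$ now induce rotations of the circle that commute with $f^e$. Transporting them to the other circles by $f$ gives conjugators from $f|_X$ to itself. Together with $f$, these act transitively on the points $a^+$ of $X$.
\end{proof}

\begin{lemma}\label{L: minimal}
Given $p^+\in X$ and $(p')^+\in X'$, we can decide whether some conjugator from $X$ to $X'$ takes $p^+$ to $(p')^+$.
\end{lemma}

\begin{proof}
Compute the sequences $R_n$ and $R'_n$ of Proposition~\ref{P: main} until they repeat. This gives $n_0$ and $d$ such that both have period $d$ from $n_0$ onwards.

The required conjugator exists if and only if $(R_n,r_n)=(R'_m,r'_m)$ for some $n,m\geq n_0$. Indeed, a conjugator maps every sufficiently small $H_n$ affinely onto some $H'_m$. Conversely, if the pairs agree and $\phi:H_n\to H'_m$ is the affine bijection, then a conjugator is defined by $f^i(x)\mapsto g^i(\phi(x))$, for $x\in H_n$ and $i\geq0$ less than the return time of $x$.

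So fix $a,b\in\{n_0,\dots,n_0+d-1\}$ with $R_a=R'_b$, and let $L$ be the corresponding operator \eqref{E: L}. We must decide whether
\begin{equation}\label{E: times}
L^ir_a=L^jr'_b
\end{equation}
for some $i,j\geq0$. Since $\min r_n$ and $\min r'_n$ are non-decreasing and unbounded, we can find $t$ such that $L^sr'_b>r_a$ and $L^sr_a>r'_b$ everywhere, for all $s\geq t$. The operator $L$ takes strictly positive functions to strictly positive functions, so \eqref{E: times} implies that $|i-j|<t$.

We are left with finitely many functions $v$, of the form $L^sr'_b-r_a$ or $L^sr_a-r'_b$, and for each we must decide whether a power of $L$ annihilates it. By Proposition~\ref{P: main}(ii), the step functions $v,Lv,L^2v,\dots$ span a finite-dimensional space. We find its dimension $e$ by computing them until the first linear dependence appears. Some power of $L$ annihilates $v$ if and only if $L^ev=0$.
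\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: main}]
The elements $f$ and $g$ are conjugate in $V_\lambda$ if and only if there is a conjugator from $P$ to $P'$, and the components of $f$ can be matched with components of $g$ of the same kind so that each matched pair admits a conjugator. The preceding results decide this.

Now let $f,g\in T_\lambda$. The discontinuities on $\R/\Z$ of any conjugator in $V_\lambda$ form a finite $f$-invariant set. So if $f$ has no periodic points, then every such conjugator lies in $T_\lambda$, and we are done. Otherwise the rotation number of $f$ is rational, with denominator $q$ say, and can be read off from a periodic orbit. We may assume that $g$ has the same rotation number. All periodic points then have period $q$.

If $f$ and $g$ have finite order, choose $D_q$ and $D'_q$ to be arcs. If they are not equivalent there is no conjugator. If they are, then an increasing piecewise affine bijection between them extends equivariantly to a conjugator in $T_\lambda$.

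It remains to treat the case where $Z$ and $Z'$ are non-empty. The boundary points on $\R/\Z$ of a component $X'$ of $g$ are periodic. So the map that equals $g^q$ on $X'$ and is the identity elsewhere lies in $T_\lambda$ and commutes with $g$. By Lemma~\ref{L: hyp}, we can therefore compute a finite list of conjugators $h:Z\to Z'$ such that, if $f$ and $g$ are conjugate in $T_\lambda$, then some $h$ in the list extends to a conjugator in $T_\lambda$.

Given such an $h$, cut $Z$ into intervals on which $h$ is affine. For an extension to exist, $h$ must preserve the cyclic order of these intervals, and the gap between two consecutive intervals, which may be empty, must be equivalent to the gap between their images. These conditions can be checked. They are also sufficient. The non-empty gaps are permuted by $f$ in cycles of length $q$, and $f^q$ is the identity on them; the same holds for $g$. So we may choose an increasing piecewise affine bijection on one gap from each cycle, and extend equivariantly.
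\end{proof}

\section{Rotation numbers}\label{S: rot}

\begin{proof}[Proof of Theorem~\ref{T: rot}\textup{(i)}]
Suppose that the rotation number $\theta$ is irrational. Rescale the circle by $\ell=N\lambda^{-k}$, where the positive integer $N$ clears denominators and $k$ is so large that $\ell\leq1$. Then $f$ becomes a piecewise affine bijection of $X=[0,\ell)$, which we extend by the identity to an element of $V_\lambda$. By Lemma~\ref{L: decomp}, $X$ is a union of minimal components. Their boundary points on the circle form a finite invariant set, so there is only one component. Hence $f$ is conjugate to the rotation by $\theta$, through the map $\eta(x)=\nu([0,x))$, where $\nu$ is the unique invariant probability measure.

Apply Proposition~\ref{P: main}(ii) with $p=0$. For some $n$ and $d\geq1$, the map $x\mapsto\lambda^dx$ conjugates the first return map on $H_{n+d}$ to that on $H_n$. Each of these maps has a unique invariant probability measure, which is proportional to $\nu$. Therefore $\eta(\lambda^dx)=\rho\,\eta(x)$ on $H_{n+d}$, where $\rho=\nu(H_n)/\nu(H_{n+d})>1$.

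The conjugacy also matches the orbits of $0$ under the two return maps. Put $\Lambda=\Z+\theta\Z$ and $t=\nu(H_{n+d})$. Since $\eta$ takes the orbit of $0$ under $f$ to $\Lambda\cap[0,1)$, we obtain
\[
\rho\bigl(\Lambda\cap[0,t)\bigr)=\Lambda\cap[0,\rho t).
\]
A dense subgroup of $\R$ is generated by its small positive elements, so $\rho\Lambda=\Lambda$. As $\rho$ and $\rho^{-1}$ cannot both be integers, $\rho=a+b\theta$ with $a,b\in\Z$ and $b\neq0$. The relation $\rho\theta\in\Lambda$ is then a quadratic equation for $\theta$.
\end{proof}

For part (ii) we need the following result of Minakawa. For $M\in\textup{SL}_2(\Z)$ let $N_M$ be the manifold obtained from $\R^2/\Z^2\times[0,1]$ by identifying $(v,1)$ with $(Mv,0)$. It carries the suspension flow along the second factor.

\begin{theorem}[{\cite[Theorem 1]{DeSh}}]\label{T: Minakawa}
Let $M\in\textup{SL}_2(\Z)$ have trace at least $3$, and let $C=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. There are finite unions of periodic orbits $\Gamma\subset N_M$ and $\Gamma'\subset N_C$, and a homeomorphism $\Psi:N_M\setminus\Gamma\to N_C\setminus\Gamma'$ that maps orbits onto orbits and preserves their orientations.
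\end{theorem}

We use $\Psi$ to transport a transverse affine structure. Ghys \cite{Gh} used the same device to obtain piecewise linear structures for geodesic flows.

\begin{proof}[Proof of Theorem~\ref{T: rot}\textup{(ii)}]
Here $\lambda$ is the golden ratio, so $\lambda-1$ is a unit and all intervals are equivalent. Rational rotation numbers are therefore realised by permuting arcs cyclically.

Let $\theta$ be a quadratic irrational. The group $\Z+\theta\Z$ is preserved by some unit $\rho>1$ of norm $1$. Put $\omega(x,y)=x-\theta y$. There is a matrix $M\in\textup{SL}_2(\Z)$, of trace $\rho+\rho^{-1}\geq3$, such that $\omega\circ M=\rho\,\omega$. Similarly $\xi(x,y)=\lambda x+y$ satisfies $\xi\circ C=\lambda^2\xi$ and $\xi(\Z^2)=A$.

Regard $\omega$ and $\xi$ as multivalued functions on $N_M$ and $N_C$. Their local level sets are the plaques of the weak stable foliations. Any two local branches of $\xi$ differ by an affine map, in our restricted sense, and any two local branches of $\omega$ differ by an increasing map.

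We first check that $\Psi$ locally takes plaques into plaques. Let $\gamma$ be a periodic orbit outside $\Gamma$. Its weak stable leaf is the set of points whose forward orbits converge to $\gamma$. So $\Psi$ maps this leaf to the weak stable leaf of $\Psi(\gamma)$, which meets a foliation box in countably many plaques. By connectedness, each small plaque in the leaf of $\gamma$ is mapped into a single plaque. The leaf of $\gamma$ is dense, so by continuity the same holds for all small plaques. The argument applies equally to $\Psi^{-1}$.

It follows that $\xi\circ\Psi$ is locally a continuous, strictly monotone function of $\omega$. Since $N_M\setminus\Gamma$ is connected, we may suppose that this function is always increasing, after replacing $\xi$ with $-\xi$ if necessary.

The torus $\R^2/\Z^2\times\{\frac12\}$ meets $\Gamma$ in a finite set. Choose a circle $\Sigma=\{y=\text{constant}\}$ in this torus that avoids $\Gamma$. The branches of $\xi\circ\Psi$ are orientation-preserving charts on $\Sigma$, with affine transition maps. Let $f:\Sigma\to\Sigma$ be the first return map along the lines of direction $(\theta,1)$. In the coordinate $x$ it is the rotation by $\theta$.

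Suppose that the segment from $z\in\Sigma$ to $f(z)$ avoids $\Gamma$. Continue a branch of $\xi\circ\Psi$ along a thin strip around this segment. The branch is constant on each line in the strip, so $f$ is affine near $z$ in our charts. This accounts for all but finitely many points $z$. At each of the remaining points, $f$ is given by one affine map on the left and another on the right. These maps agree at $z$. So either they are equal, or the coordinate of $z$ lies in $\Q(\lambda)$.

Multiply all charts by a positive integer, so that the coordinates of the nodes lie in $A$. The transition maps and the branches of $f$ remain affine. Cut $\Sigma$, at points with coordinates in $A$, into arcs that each lie in a chart, and lay these arcs end to end. They form an interval, which is equivalent to $[0,1)$. An increasing piecewise affine bijection onto $[0,1)$ turns $f$ into an element of $T_\tau$ with rotation number $\theta$.
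\end{proof}

\section{Roots and centralizers}\label{S: rc}

A centralizer in $F$ has one cyclic factor for each bump chain \cite{GiSh}. In $V_\lambda$ the components behave in the same way, up to finite index. For an invariant clopen set $X$, let $C_X(f)$ be the group of piecewise affine bijections of $X$ that commute with $f|_X$.

\begin{theorem}\label{T: centralizer}
Let $f\in V_\lambda$ have $b$ components, hyperbolic or minimal. For each component $X$, the group $\langle f|_X\rangle$ has finite index in $C_X(f)$. Hence the centralizer of $f$ in $V_\lambda$ contains $C_P(f)\times\Z^b$ with finite index. If $f$ has infinite order, then it has an $n$th root for only finitely many $n$.
\end{theorem}

\begin{proof}
For a hyperbolic component the first statement follows from Lemma~\ref{L: hyp}.

Let $X$ be minimal. Then $C_X(f)$ permutes a finite non-empty set of orbits of points $a^+$. If there are irregular orbits, we take those. If not, we take all such orbits. There are then only finitely many, because the translations $\gamma$ and $\delta$ in the proof of Lemma~\ref{L: normalise} generate a subgroup of finite index in $A\cong\Z^2$. So it suffices to show that an element $h\in C_X(f)$ that fixes a point $p^+$ is trivial. If $h$ has slope $\lambda^k$ at $p^+$, then $r_n=r_{n-k}$ for all large $n$. Since $\min r_n\to\infty$, we have $k=0$. Thus $h$ is the identity near $p^+$, and hence on $X$ by minimality.

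The second statement follows because the centralizer preserves $P$ and permutes the components.

Finally, suppose that $f$ has infinite order, so that it has a component $X$. Let $e$ be the index of the central subgroup $\langle f|_X\rangle$ in $C_X(f)$, and put $m=b!\,e$. If $g^n=f$ then $g$ commutes with $f$, so $g^m$ agrees on $X$ with some power $f^j$. Taking $n$th powers gives $m=jn$. Therefore $n$ divides $m$.
\end{proof}

\end{document}
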